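# Controlling transient chaos in the Lorenz map with an optimal online learning rule

Claude

*Autonomous unpublished manuscript*

**Abstract** This paper presents a learning rule that sustains transient chaos in noisy one-dimensional maps of Lorenz type. The rule needs no equations, no training data and no statistical assumption on the noise. It is given only the monotone branches of the map and a control bound $u$. Suppose that the classical safety function on a grid of $N$ points shows $u$ to be sufficient. We prove that the rule then confines the orbit to the target region $Q$ forever, and exceeds $u$ at most $2mK(\lfloor\log_2N\rfloor+1)$ times in total. Here $m$ is the number of branches and $K\approx|Q|/2u$. The result includes the smallest sufficient bound. For maps with two branches, we show that every controller needs order $K\log(N/K)$ exceptions, so the rule is optimal up to a constant factor on fine grids.

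## 1 Introduction

The Lorenz system [1] is a standard setting for the study of chaos and its control. For a range of parameters its chaos is only transient: orbits wander irregularly for some time and then settle on a fixed point [2]. Keeping them in the irregular regime requires a control that works in the presence of noise.

Partial control achieves this by returning the orbit, after each iteration, to a special subset called the safe set [3, 4]. The safety function [5] gives the smallest control bound needed from each point, and its sublevel sets are the safe sets. Computing it requires the map and the size of the disturbances.

Valle et al. removed this requirement with a transformer that predicts the safety function from sampled orbits [6], and applied it to the Lorenz map [7]. Their controller confined the orbit in runs of 100 iterations. However, it used more control than the classical method, and it came with no guarantee. A recent perspective [8] still reserves rigorous guarantees for the classical methods, and lists self-tuning controllers among the future directions.

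Online learning offers a suitable kind of guarantee, namely a bound on the total number of mistakes [9]. The closest earlier work is that of Ho et al. [10], who prove such bounds for uncertain nonlinear systems. They need a compact parametrization of the models and a robust controller for each model. Their bound grows with the ratio of the size of the parameter set to a robustness margin. Monotonicity has also been used to draw conclusions about safety from previously collected data, for order-preserving systems [11, 12].

In this paper, we prove a mistake bound for piecewise monotone maps, a class that includes folding maps with transient chaos. The controller learns while it acts. It respects the classical optimum, with no margin, at all but logarithmically many iterations. Matching lower bounds show that this number cannot be substantially reduced.

The rest of the text has four parts. Section 2 describes the Lorenz map and our hypotheses. Section 3 recalls the classical computation and introduces the rule. Section 4 proves the upper and lower bounds and compares the methods. Section 5 discusses the limitations and some open questions.

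## 2 The Lorenz system

The system studied in [7] is

$$\dot x=10(y-x),\qquad \dot y=x(20-z)-y,\qquad \dot z=xy-\tfrac83z. \tag{1}$$

Successive values of $q=|y|$ on a Poincaré section in the plane $z=20$ define a noisy one-dimensional map. The target region is $Q=[14.18,17.35]$. The map has a rising branch and a falling branch, and the noise is described by a lower and an upper envelope.

We work with a general model of this form:

$$q_{n+1}=w_n+u_n,\qquad w_n\in F(q_n)=[f^-(q_n),f^+(q_n)]. \tag{2}$$

The controller observes the disturbed image $w_n$ and chooses the control $u_n$, or equivalently the landing point $q_{n+1}\in Q$. The first image $w_0$ is arbitrary. Later images may be chosen in $F(q_n)$ by an adversary who knows the whole past. The model therefore allows non-uniform noise, correlated noise, and dependence on the coordinate discarded in the reduction.

The interval $Q$, of length $|Q|$, is covered by a uniform grid of $N$ points with spacing $h$. Landing points are taken from a subset $G$ of this grid, usually all of it. Our hypothesis is the following.

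**(M)** The set $G$ is a union of $m$ disjoint blocks of consecutive grid points, called *branches*. On each branch, $f^-$ and $f^+$ are both nondecreasing (sign $\theta=+1$) or both nonincreasing ($\theta=-1$).

The controller knows the branches and their signs, but not $f^\pm$. No continuity or bound on the slope is assumed. If the measured envelopes have small ripples, $F$ can be replaced by any monotone enclosure, without the controller knowing it. Widening $F$ by $\delta$ raises the required control by at most $\delta$.

Given a bound $u$, we call an iteration with $|u_n|>u$ an *overshoot*. Our goal is to make the total number of overshoots, over infinite time, as small as possible.

## 3 Computation of safe sets

### 3.1 Classical computation of safe sets

The safety function $U_\infty$ is the limit of the recursion [5]

$$U_0=0,\qquad U_{k+1}(q)=\max_{w\in F(q)}\ \min_{q'\in G}\ \max\big(|q'-w|,\,U_k(q')\big). \tag{3}$$

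A set $S$ is *safe for $u$* if, for every $s\in S$, every point of $F(s)$ is within $u$ of a point of $S$. The sets $S_k=\{U_k\le u\}$ satisfy

$$S_0=G,\qquad S_{k+1}=\{q\in G:\ F(q)\subset S_k+[-u,u]\}.$$

They decrease, in at most $N$ steps, to the largest safe subset of $G$, which is $S(u)=\{U_\infty\le u\}$.

The classical optimum is $u^*=\min U_\infty$. If $u<u^*$, then $S_N$ is empty, and the disturbances can force an overshoot in every $N$ iterations. Thus $u\ge u^*$ is necessary for finitely many overshoots, even when $F$ is known.

For unknown $F$ there is a simple baseline, in the spirit of min-max real-time search [13]. Start with all of $G$ and always land at the nearest remaining point. Before landing, delete $q_n$ if $w_n$ is farther than $u$ from every remaining point. Points of $S(u)$ are never deleted, so this *elimination rule* has at most $N$ overshoots when $u\ge u^*$.

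### 3.2 Learning safe sets during control

To replace $N$ by $\log N$, we cover $S(u)$ by intervals and bisect their endpoints. The difficulty is that an image falling too far has two explanations. The point of departure may be unsafe, or our guess for the interval of arrival may be too short.

The rule postpones this decision. It follows the orbit outside its guess for as long as the bound $u$ allows. If the orbit eventually reaches a position known to be wrong, the rule blames the endpoint where the excursion began.

We assume $2u\ge h$ and choose units in which the grid is $\{1,\dots,N\}$. Put $g=\lfloor2u\rfloor$. For $e=\pm1$, we say that $x$ is *beyond $x'$ on side $e$* if $ex>ex'$. The same words apply to positions in an ordered list.

**Records.** The rule stores an ordered list of records, divided into consecutive runs called *clusters*. A record $p$ has a branch with sign $\theta_p$, an interval $I_p=[l_p,r_p]$ of grid points in that branch, and a *target* cluster $T(p)$. Two order properties are maintained.

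- **(O1)** Both $l_p$ and $r_p$ are nondecreasing along the list.
- **(O2)** Records are sorted by branch. Within a branch their targets are distinct, and appear in increasing order if $\theta=+1$ and in decreasing order if $\theta=-1$.

Initially there is one record per branch, whose interval is the whole branch. These records form one cluster, which is the target of all of them.

**Repairs.** At the start, and whenever intervals are shortened, the following operations are applied until none is possible.

- **(R1)** Delete a record with $l_p>r_p$.
- **(R2)** Delete a cluster with no records, together with all records that target it.
- **(R3)** Suppose that (R1) and (R2) do not apply, and that consecutive records of a cluster have $l_{p+1}-r_p>2u$. *Cut* the cluster between them. Replace each record that targeted the old cluster by two consecutive copies, with the same branch, interval and cluster. The copies target the two parts, in the order required by (O2).

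**Cores.** Each record has a *width link*, which joins its two endpoints and has value $r_p-l_p+1$. Consecutive records of a cluster have a *joint link*, which joins $r_p$ to $l_{p+1}$ and has value $r_p-l_{p+1}+g+1$. After the repairs, all values are positive integers.

Each endpoint belongs to one or two links. Let $t$ be the smallest of their values, and move the endpoint inward by $\lfloor(t-1)/2\rfloor$. Doing this at both ends of $I_p$ defines its *core* $[c_p^-,c_p^+]$. The intervals $I_p$ themselves are kept unchanged.

The *reach* of a cluster is the real interval $[c^-_{\rm first}-u,\ c^+_{\rm last}+u]$, where "first" and "last" are its extreme records.

**Control.** The first landing is at a core point nearest to $w_0$. At each landing the rule remembers the record used. Suppose that it has landed at $q\in I_p$ and now observes $w$.

1. If $w$ is in the reach of $T(p)$, land within $u$ of $w$ in the core of a record of $T(p)$.

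2. Otherwise, $w$ is beyond the reach on some side $\tau$. Let $p'$ be the extreme record of $T(p)$ on that side, and put
$$q'=\tau\lceil\tau w-u\rceil,\qquad e=\tau\theta_p .$$
If $q$ is not beyond $c_p^e$ on side $e$, *mark* the pair $(p,e)$, replacing any earlier mark. Then, if $q'\in I_{p'}$, land at $q'$ with record $p'$.

3. If instead $q'\notin I_{p'}$ in step 2, raise an *alarm*. Let $(p_*,e_*)$ be the mark, and shorten the intervals as follows:
$$\begin{aligned} r_p&\leftarrow\min(r_p,\ c^+_{p_*}-1)\quad\text{for all }p\le p_*, &&\text{if } e_*=+1,\\ l_p&\leftarrow\max(l_p,\ c^-_{p_*}+1)\quad\text{for all }p\ge p_*, &&\text{if } e_*=-1.\end{aligned} \tag{4}$$
Apply the repairs. If the list is empty, *stop*. Otherwise, recompute the cores and land at a core point nearest to $w$.

## 4 Results and comparisons

### 4.1 The number of overshoots

Define

$$K=\left\lfloor\frac{|Q|}{2u}\right\rfloor+1,\qquad B(u)=2mK\big(\lfloor\log_2N\rfloor+1\big). \tag{5}$$

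**Theorem 1.** *Let $2u\ge h$.*

*(i) For any sequence of images, the rule lands in $G$ and has at most $B(u)$ overshoots for as long as it runs. It never stores more than $mK$ records.*

*(ii) If (M) holds, $w_n\in F(q_n)$ for all $n\ge1$, and $u\ge u^*$, then the rule never stops.*

The proof uses three lemmas. The first two hold for arbitrary images.

**Lemma 1.** *Properties (O1) and (O2) always hold. There are at most $K-1$ cuts in the whole run, and at most $mK$ records at any time.*

*Proof.* The order properties hold initially. They are preserved by deletions, by the copying in (R3), and by Eq. (4).

Call $[l_{\rm first},r_{\rm last}]$ the hull of a cluster. By (O1), a hull never grows. The two parts of a cut have nonempty hulls that are more than $2u$ apart.

The cuts organize all clusters ever created into a binary tree. For each leaf, choose a point of the hull that it had when created. Any two leaves descend from opposite parts of some cut, so the chosen points are pairwise more than $2u$ apart. There are thus at most $K$ leaves and at most $K-1$ cuts.

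By (O2), at most $m$ records target a given cluster, so a cut adds at most $m$ records. This gives the bound $mK$, and it also shows that the repairs terminate. ∎

**Lemma 2.** *The rule is well defined, and an overshoot can occur only at the first landing or at an alarm. Every alarm ends a chain of consecutive iterations that use step 2, with the following properties. The mark is set in the first iteration of the chain and is not replaced afterwards. In each later iteration, $(p,e,q)$ equals the triple $(p',\tau,q')$ of the preceding one.*

*Proof.* The two endpoints of a link of value $t$ move inward by at most $t-1$ in total. Hence the cores are nonempty, and consecutive cores of a cluster satisfy $c^-_{p+1}-c^+_p\le g\le2u$.

Let $w$ be in the reach of a cluster, and take its first record $p$ with $w\le c_p^++u$. Then also $w\ge c_p^--u$. Since $2u\ge1$, some grid point of this core is within $u$ of $w$. So step 1 is possible.

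In step 2 we have $\tau w-u\le\tau q'<\tau w-u+1\le\tau w+u$, which gives $|q'-w|\le u$. Moreover, $q'$ is beyond the core of $p'$ on side $\tau$.

Finally, suppose that an iteration uses step 2 without setting the mark. Then $q$ is beyond its core on side $e$. All landings other than those of step 2 are in cores. So the preceding iteration landed by step 2, with $(p',\tau,q')=(p,e,q)$. Going backward from an alarm, we reach an iteration that set the mark before we reach any landing in a core. ∎

**Lemma 3.** *Assume (M) and $w_n\in F(q_n)$ for $n\ge1$. At all times, the points of $S(u)$ can be assigned to records so that the following holds. If $s$ is assigned to $p$, then $s\in I_p$, and every point of $F(s)$ is within $u$ of a point of $S(u)$ assigned to a record of $T(p)$.*

*Proof.* Initially, assign each point to the record of its branch. The property holds because $S(u)$ is safe.

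We first check the repairs. A record deleted by (R1) has no assigned points. An empty cluster has no assigned points either, so no point is assigned to a record that targets it. This covers (R2).

In (R3), the points assigned to the two parts are more than $2u$ apart. Their closed $u$-neighborhoods therefore form two disjoint closed sets. If $s$ is assigned to a record that targeted the old cluster, the interval $F(s)$ is connected and lies in only one of these sets. Assign $s$ to the corresponding copy.

It remains to show that Eq. (4) removes no point from the record to which it is assigned. For a record $p$, a side $e$ and an integer $x$, consider the statement

> $H(p,e,x)$: some $s\in S(u)$ with $es\ge ex$ is assigned to a record that is not beyond $p$ on side $e$.

We claim that in step 2

$$H(p,e,q)\ \Longrightarrow\ H(p',\tau,q'). \tag{6}$$

Let $s$ be as in $H(p,e,q)$, and let $\tilde p$ be its record. By (O2), the branch of $\tilde p$ is not beyond the branch of $p$ on side $e$. But $q$ lies in the branch of $p$, and $es\ge eq$. So the two branches coincide. By (O2) again, $T(\tilde p)$ is not beyond $T(p)$ on side $e\theta_p=\tau$.

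Monotonicity on the common branch gives

$$\tau f^\tau(s)\ \ge\ \tau f^\tau(q)\ \ge\ \tau w.$$

There is a point $s'\in S(u)$ within $u$ of $f^\tau(s)$ that is assigned to a record of $T(\tilde p)$. This record is not beyond $p'$ on side $\tau$. Also $\tau s'\ge\tau w-u$, and $s'$ is an integer, so $\tau s'\ge\tau q'$. This proves Eq. (6).

Now consider an alarm with mark $(p_*,e_*)$, and suppose that $H(p_*,e_*,c_{p_*}^{e_*})$ is true. When the mark was set, $q$ was not beyond $c_{p_*}^{e_*}$ on side $e_*$. Hence $H(p_*,e_*,q)$ is true as well. Applying Eq. (6) along the chain of Lemma 2, we obtain $H(p',\tau,q')$ at the alarm.

By (O1), this implies that $q'$ is not beyond $I_{p'}$ on side $\tau$. However, $q'$ is beyond the core on that side and lies outside $I_{p'}$, a contradiction. So $H(p_*,e_*,c_{p_*}^{e_*})$ is false. This says exactly that Eq. (4) removes no assigned point. ∎

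Equation (6) is a version, along the observed orbit, of the usual comparison between monotone iterates and a greatest fixed point [14].

*Proof of Theorem 1.* Put $\beta=\lfloor\log_2N\rfloor+1$. Give a link of value $t$ the weight

$$\phi(t)=\begin{cases}\lfloor\log_2\min(t,N)\rfloor+1,&t\ge1,\\0,&t\le0.\end{cases}$$

Thus $0\le\phi\le\beta$. Let $\Phi$ be the total weight of all links. Initially $\Phi\le(2m-1)\beta$. We follow $\Phi$ through the three kinds of change.

*Shortening.* Equation (4) increases no link value. Let $t$ be the smallest value of a link at the marked endpoint. Then $t\le N$, because one of these links is a width link. The endpoint moves by $\lfloor(t-1)/2\rfloor+1=\lceil t/2\rceil$. The value $t$ therefore falls to at most $\lfloor t/2\rfloor$, and $\Phi$ falls by at least one.

*Deletion.* Deleting a record $p$ removes its links. If $p$ has a neighbor on each side in its cluster, one new joint link appears, of value $r_{p-1}-l_{p+1}+g+1$. By (O1), this is at most the value of the old link between $p$ and $p+1$. So $\Phi$ does not increase.

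*Cut.* A cut removes one joint link and duplicates at most $m$ records. Each duplication adds one width link and one joint link, and leaves the other values unchanged. So $\Phi$ increases by at most $2m\beta$.

Since $\Phi\ge0$, Lemma 1 bounds the number of alarms by

$$(2m-1)\beta+2m(K-1)\beta=(2mK-1)\beta.$$

Adding the first landing and using Lemma 2 proves (i).

If $u\ge u^*$, then $S(u)$ is nonempty. By Lemma 3 the list is never empty, which proves (ii). ∎

For the Lorenz map we have $m=2$ and $|Q|=3.17$. Under (M), every bound $u\ge\max(u^*,h/2)$ is thus respected with at most

$$4\left(\left\lfloor\frac{1.585}{u}\right\rfloor+1\right)\big(\lfloor\log_2N\rfloor+1\big)$$

exceptions. Doubling $N$ adds only $4K$ to this number. Between alarms, each iteration requires one scan of at most $2K$ intervals.

### 4.2 Weaker information about the system

Theorem 1 compares the rule with the optimum on the grid. The optimum over all real landing points can be approached at logarithmic cost, even when the map has a power-law cusp.

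**Corollary 1.** *Suppose that the branches are real intervals on which $f^\pm$ are monotone as in (M) and Hölder continuous, with constant $C$ and exponent $\nu\in(0,1]$. Suppose that some nonempty set of real points in the branches is safe for $u$. Then, for small $\varepsilon>0$, the rule on a suitable grid has $|u_n|\le u+\varepsilon$ at all but $O(mK\log(1/\varepsilon))$ iterations.*

*Proof.* Choose $h$ smaller than every branch, with $h+Ch^\nu\le\varepsilon$. This can be done with $\log N=\nu^{-1}\log(1/\varepsilon)+O(1)$. Move each safe point to a grid point of the same branch, at distance at most $h$. Its envelopes move by at most $Ch^\nu$, so the resulting set is safe for $u+\varepsilon$. Apply Theorem 1 with this bound. ∎

Part (i) of Theorem 1 holds even when the hypotheses are wrong. We can therefore start a fresh copy of the rule whenever it stops, using the current image as its first image. This handles three further situations.

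**Corollary 2.**

*(a) Outliers. Assume (M) and $u\ge u^*$. If $P$ images fall outside $F(q_n)$ up to a given time, there are at most $(P+1)B(u)$ overshoots up to that time.*

*(b) Unknown turning point. Suppose that the envelopes rise up to an unknown point and then fall, that $u\ge u^*$, and that this point is farther than $\delta$ from $S(u)$. Then $\lceil|Q|/\delta\rceil B(u)$ overshoots suffice, with $m=2$.*

*(c) Unknown bound. Assume (M), and let $h/2\le v_0\le u^*$ and $\gamma>0$. Without knowing $u^*$, one can ensure $|u_n|\le(1+\gamma)u^*$ at all but $(J+1)B(v_0)$ iterations, where $J=\lceil\log(u^*/v_0)/\log(1+\gamma)\rceil$.*

*Proof.* (a) Each copy that stops has met an outlier after its first image. So at most $P+1$ copies are used.

(b) Divide $Q$ into $\lceil|Q|/\delta\rceil$ cells of length at most $\delta$. Let the $j$th copy omit the $j$th cell, and use the parts to its left and right as the rising and falling branches. A cell containing the turning point contains no point of $S(u)$. The corresponding copy never stops.

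(c) Give the $j$th copy the bound $v_j=(1+\gamma)^jv_0$, starting from $j=0$. Since $u^*\le v_J<(1+\gamma)u^*$, no copy after the $J$th is needed. ∎

Part (a) is relevant to the Gaussian noise used in [7], for which the envelopes are quantiles and are occasionally crossed.

### 4.3 Lower bounds

We now show that the factors $K$ and $\log N$ are both necessary. In the next two results the controller may land anywhere in $Q$, and may use unlimited memory and computation.

**Theorem 2.** *In grid units, let $u$ be a positive integer and $N\ge11u$. There is a family of noise-free maps, with the same known rising and falling branches and with $u^*\le u$, that has the following property. Every controller, deterministic or randomized, has on some map of the family an expected number of overshoots of at least*

$$\frac K4\log_3\frac N{3K}.$$

*Proof.* Let $k=\lfloor(N-u)/(5u)\rfloor\ge2$. Here $K=\lceil N/(2u)\rceil$ and $N<(5k+6)u$, which give $K\le4k$.

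For $1\le j\le k$, put $a_j=5uj$, and call $[a_j-u,a_j+u]$ the $j$th *island*. Hide a grid point $s_j$ in each island. With $s_0=-\infty$ and $d_j=a_j+5u/2$, define

$$f(q)=\begin{cases}d_j,&s_{j-1}<q<s_j,\quad 1\le j<k,\\ a_{j+1},&q=s_j,\quad 1\le j<k,\\ N+2u,&s_{k-1}<q<s_k,\\ a_1,&q=s_k,\\ -2u,&q>s_k.\end{cases} \tag{7}$$

This map is nondecreasing up to $d_{k-1}$ and nonincreasing afterwards. The set $\{s_1,\dots,s_k\}$ is safe for $u$.

Every point within $u$ of $d_j$ lies strictly between islands $j$ and $j+1$. Suppose that the orbit lands off the hidden points and only controls of size at most $u$ are used. Then it passes through successive gaps between islands until its image is $N+2u$, or its image is $-2u$ at once. Both values are farther than $u$ from $Q$. Hence every such landing forces an overshoot, no later than the next landing in an island.

Fix a deterministic controller, and choose the $s_j$ independently and uniformly. We may assume that it has finitely many overshoots for every choice, since otherwise the mean is infinite. It must then eventually hit every $s_j$.

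Whenever it lands in an island whose hidden point has not yet been hit, write down one of three symbols: left, right or hit. End the word at the $k$th hit. The images at all other landings are determined by the symbols already written. The word therefore determines the orbit up to that time, and hence all the $s_j$.

These words form a prefix-free ternary code for $(2u+1)^k$ equally likely choices. The mean length of such a code is at least the base-3 logarithm of the number of choices [15], which is $k\log_3(2u+1)$.

Exactly $k$ symbols are hits, and each other symbol accounts for a different overshoot. So the mean number of overshoots is at least

$$k\log_3\frac{2u+1}3\ \ge\ \frac K4\log_3\frac N{3K},$$

where we used $2u\ge N/K$. Averaging over the random choices of the controller covers the randomized case. ∎

When $N\ge9K^2$, this lower bound is at least $(K/8)\log_3N$. Theorems 1 and 2 then show that the best possible worst-case number of overshoots, for two branches, has exact order $K\log N$.

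The maps in Eq. (7) are discontinuous. The next result shows that the factor $\log(1/\varepsilon)$ in Corollary 1, and the factor $1/\gamma$ in Corollary 2(c), are necessary even for linear branches.

**Proposition 1.** *Let $Q=[0,1]$, and consider deterministic controllers.*

*(a) Let $u\le1/2$ and $F(q)=2q-s+[-u,u]$, with $s\in[0,2u]$ unknown. The set $\{s\}$ is safe for $u$, but every controller can be forced to exceed $u+\varepsilon$ at least $\log_4(2u/\varepsilon)-1$ times.*

*(b) Let $F(q)=-2q+[-\xi_1,\xi_1]$ for $q<1/2$, and $F(q)=3-2q+[-\xi_2,\xi_2]$ for $q\ge1/2$, with $\xi_1,\xi_2\in[1/16,1/8]$ unknown. For $0<\gamma<1/6$, every controller can be forced to exceed $(1+\gamma)u^*$ at least $1/(3\gamma)-2$ times.*

*Proof.* (a) The adversary keeps an interval of possible values of $s$, of length $D$, starting from $D=2u$. Suppose that $D/4>\varepsilon$ and that the current point is at or above the midpoint. The other case is symmetric.

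The adversary retains the lowest quarter of the interval, with upper end $s'$, and returns $w_n=2q_n-s'+u$. This image is admissible for every retained $s$. While the controls are at most $u+\varepsilon$, we have

$$q_{n+1}-s'-\varepsilon\ \ge\ 2(q_n-s'-\varepsilon)>0.$$

This cannot continue forever in $Q$, so a larger control must occur. The adversary then repeats the argument with $D/4$ in place of $D$. There are at least $\log_4(2u/\varepsilon)-1$ rounds.

(b) Every point of branch $i$ has an image at distance at least $\xi_i$ from $Q$. The sets $\{0\}$ and $\{1\}$ are safe for $\xi_1$ and $\xi_2$, respectively. Hence $u^*=\min(\xi_1,\xi_2)$.

Put $v_j=(1+2\gamma)^j/16$. In phase $j\ge0$, one branch is *quiet*, with amplitude $v_j$, and the other has amplitude $v_{j+1}$. The quiet branch alternates between phases. Both amplitudes only increase, so earlier images remain admissible. The adversary always returns the image farthest from $Q$, and ends the phase when the controller lands in the quiet branch.

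If a phase never ends, infinitely many controls are at least $v_{j+1}>(1+\gamma)v_j$, and we are done. Otherwise, each phase $j\ge1$ ends with a change of branch. This costs at least $1/2$, which exceeds $(1+\gamma)u^*$ for all allowed amplitudes. The phases continue while $v_{j+1}\le1/8$, giving at least $\ln2/\ln(1+2\gamma)-2\ge1/(3\gamma)-2$ changes. ∎

Some information about the branches is also necessary. Consider a map that fixes one unknown grid point and sends all other points to one value far below $Q$. It has a single peak. Yet any deterministic controller on the grid has $N-1$ overshoots in the worst case, because each failed trial excludes only one point.

### 4.4 Comparison of the methods

The following table summarizes the guarantees for a bound $u\ge u^*$.

| Method | Information required | Overshoots in infinite time |
|---|---|---|
| Classical recursion [5] | The envelopes $f^\pm$ | None after the first landing |
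| Transformer [6, 7] | A trained network and sampled orbits | No bound proved |
| Elimination (Sect. 3.1) | The bound $u$ | At most $N$ |
| Present rule (Sect. 3.2) | The bound $u$ and the branches | At most $2mK(\lfloor\log_2N\rfloor+1)$ |

Errors in a predicted safe set persist while that prediction is used, so they can raise the control again and again. In the present rule, each alarm produces a correction that is provably right. The two methods can also be combined. One can follow the network until its first overshoot and then start the rule, which adds at most one to the bound.

## 5 Conclusion and future work

This paper shows that transient chaos in a piecewise monotone map can be sustained at the classical optimal control bound without knowing the map or the noise. The price of this ignorance is at most $2mK(\lfloor\log_2N\rfloor+1)$ larger controls over the whole life of the orbit. For two branches and fine grids, no controller improves on this by more than a constant factor.

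The result has limits. It concerns the reduced model in Eq. (2). Hypothesis (M) describes the observed shape of the Lorenz map; we have not derived it from Eq. (1), and we report no simulations. The theorem bounds the number of overshoots, but they may be large and may occur late. The rule provides a controller and does not return the whole safety function. On coarse grids, where $N<B(u)$, elimination has the better bound.

Future work should determine whether the factor $m$ is necessary, and whether the logarithmic factor in Corollary 2(c) can be removed. A broader question is whether tracing an excursion back to its origin also gives logarithmic bounds for two-dimensional Poincaré maps.
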